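\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\ld}{{\lambda}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\cD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Cazenave and Haraux proved that a string with an odd increasing restoring force oscillates at each point that is not at rest. We show that in every dimension $d\geq2$ even the weakest local form of this property fails. For $g(u)=u^3$, and for any other odd analytic $g$ that is not linear, there is a smooth bounded domain in which $u_{tt}-\Delta u+g(u)=0$ has a smooth Dirichlet solution that is positive on a fixed ball for all time. For Klein--Gordon equations in the plane the domain can be a disc.
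\end{abstract}

\title[Waves that do not oscillate]{Semilinear waves that do not oscillate: Positivity on an open set for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A vibrating body whose restoring force is symmetric is expected to swing to both sides of its rest position at every point that moves. The standard model is
\begin{align}\label{wave}
\begin{cases}
u_{tt}-\Delta u+g(u)=0 &\text{in } \R\times\Omega,\\
u=0 &\text{on } \R\times\partial\Omega,
\end{cases}
\end{align}
where $\Omega\subset\R^d$ is a bounded domain and $g$ is odd and nondecreasing. Testing against the first Dirichlet eigenfunction shows that a nonzero solution cannot be nonnegative in all of $\Omega$ for a time longer than $\pi/\sqrt{\ld_1(\Omega)}$. For $\Omega=(0,l)$, Cazenave and Haraux \cite{CH1,CH2} proved a much finer, local statement: for each $x$, the function $u(\cdot,x)$ either vanishes identically or takes both signs on every interval of length $2l$.

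In several dimensions there are partial results, see \cite{CH3}, and the linear equation is better understood than the nonlinear one. Haraux and Komornik \cite{HK} showed that at certain points of a rectangle there is no oscillation time common to all linear waves. Each single linear wave, however, is almost periodic with mean zero, and so it keeps changing sign on every open subset \cite[Theorem 6.1]{H2}. This argument is lost for nonlinear $g$. The weakest local version of the theorem of Cazenave and Haraux would be a negative answer to the following question:
\begin{quote}
\emph{For $d\geq2$, can a solution of \eqref{wave} stay positive on a nonempty open subset of $\Omega$ for all time?}
\end{quote}
As far as we know this has been undecided, even with a point in place of the open set. Haraux surveys the subject in \cite[Section 2]{H1}. The two problems numbered there are companions of this question, for linear waves in a square and for semilinear beams, and we do not treat them. We show that the answer to the question is yes.

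\begin{theorem}\label{main}
Let $d\geq2$, and let $g\in C^\infty(\R)$ be odd, with $g^{(p)}(0)\neq0$ for some $p\geq3$. There are a bounded connected domain $\Omega\subset\R^d$ with smooth boundary, a ball $U\subset\Omega$ and a time-periodic solution $u\in C^\infty(\R\times\overline\Omega)$ of \eqref{wave} such that
\[
\inf_{\R\times U}u>0.
\]
\end{theorem}

\begin{remark}
\textit{(i)} Every odd analytic $g$ that is not linear is covered. Thus, among odd nondecreasing analytic functions and for $d\geq2$, local oscillation holds in all domains if and only if $g$ is linear.\\
\textit{(ii)} Monotonicity of $g$ is not used, but it is the case of interest, since it rules out nonzero stationary solutions.\\
\textit{(iii)} For $d=2$ the domain is a disc with finitely many round holes. For $d\geq3$ it is obtained by revolving such a set.
\end{remark}

\subsection*{Discs}
When the equation has a mass term no holes are needed. The next theorem applies to $u+u^3$, $\sinh u$ and $\sin u$. We use polar coordinates $(r,\theta)$.

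\begin{theorem}\label{disc}
Let $g\in C^\infty(\R)$ be odd, with $g'(0)>0$ and $g'''(0)\neq0$. There are discs $\Omega\subset\R^2$ of arbitrarily large radius in each of which \eqref{wave} has smooth solutions $u=w(r,\theta-ct)$, of arbitrarily small supremum norm, that are positive for all time on a neighbourhood of the centre.
\end{theorem}

The mechanism is the same in both theorems. Two linear modes with angular numbers $1$ and $2$ rotate at a common speed. An odd power of their sum has a nonzero time average, which acts as a static load. At the centre of rotation all the oscillating harmonics vanish, and only the deflection caused by the load remains. Rotating waves in a disc were constructed variationally, for focusing powers, by K\"ubler and Weth \cite{KW} and K\"ubler \cite{K}.

\subsection*{Small divisors}
To turn this picture into an exact solution we use a Newton scheme of the kind introduced by Craig and Wayne \cite{CW} and Bourgain \cite{B}, and developed in \cite{BB,BBP}. As in those works, bad frequencies are removed by following the motion of eigenvalues. Those works also use separation properties of the spectrum of an interval, a torus or a Zoll manifold, which are not available for our domains. We replace them by an averaging argument that needs only the two-dimensional Weyl bound, followed by a conjugation in the manner of Combes and Thomas \cite{CT}.

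\subsection*{Plan of the paper}
Section 2 contains the existence result for periodic solutions. Theorem \ref{main} is proved in Section 3 and Theorem \ref{disc} in Section 4.

\section{On periodic solutions}
\subsection*{The setting}
Let $B_r\subset\R^2$ be the disc of radius $r$ about $0$, and write $x^*=(x_1,-x_2)$. We call a selfadjoint operator $A$ in $L^2(\Omega)$ \emph{admissible} if it is defined by a form
\[
\int_\Omega(|\nabla v|^2+qv^2)+\kappa\int_{|x|=1}v^2,\qquad v\in H^1_0(\Omega),
\]
where $\kappa\geq0$, the set $\Omega\subset B_2$ is open, $q\geq-1$ is bounded, and $\Omega$ and $q$ are invariant under $x\mapsto x^*$. Let $\ld_j$ be its eigenvalues and $e_j$ an orthonormal basis of real eigenfunctions. The min-max principle and the pointwise bound $|(A+1)^{-1}h|\leq(-\Delta_{B_2})^{-1}|h|$ give, with an absolute constant $C$,
\begin{align}\label{basic}
\#\{j:\ld_j\leq\Lambda\}\leq C\Lambda\quad(\Lambda\geq1),\qquad \|v\|_\infty\leq C\|(A+1)v\|_{L^2}.
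\end{align}

Let $\T=\R/2\pi\mathbf Z$. We write $v=\sum v_k(x)e^{ikt}$, and denote by $\Pi_N$ the projection on $|k|\leq N$, by $\overline v$ the time average, and by $\|\cdot\|$ the norm of $L^2(\T\times\Omega)$ or the operator norm. A \emph{polynomial} will mean a trigonometric polynomial in $t$. We work in one of two spaces $X$ of real functions:
\[
X_{\rm rev}=\{v\in L^2:v(-t,x^*)=v(t,x)\},\qquad X_{\rm rot}=\{v\in X_{\rm rev}:v=w(r,\theta-t)\}.
\]
The second is used only when all the data are rotation invariant. Both are preserved by bounded products, by even Fourier multipliers in $t$ and by functions of $A$.

Fix $\ld\geq4$ and $I=[1,2]$. For $0<|\eta|\leq1$ and $s\in I$ put
\begin{align}\label{F}
\cD(s)=\eta^{-1}(A+\ld\partial_t^2)+s\partial_t^2,\qquad F(s,v)=\cD(s)v+f(x,v),
\end{align}
where $f$ is smooth in $v$ and $f(x^*,v)=f(x,v)$. Thus $F=0$ means
\[
\omega^2v_{tt}+Av+\eta f(x,v)=0,\qquad \omega^2=\ld+\eta s.
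\]
We usually suppress $x$ in $f$. For families depending on $s$, and $J\subset I$, let
\[
\|v\|_J=\sup_{s\in J}(\|v\|+\|\partial_sv\|),\qquad |v|_*=\sup_{s\in I}\sum_{\ell\leq4}(\|\partial_t^\ell v\|_\infty+\|\partial_t^\ell\partial_sv\|_\infty).
\]

\begin{proposition}\label{newton}
Given $\ld$, $M\geq1$ and a sequence $(M_\ell)_{\ell\geq0}$, there is $N_*$ with the following property. Let $A$ be admissible, $0<|\eta|\leq1$, $N_0\geq N_*$ and $0<\delta\leq N_0^{-301}$. Assume $|\partial_v^\ell f|\leq M_\ell$ for $|v|\leq M+1$ and all $\ell$. Let $v^0(s)\in X$ be a $C^1$ family of polynomials of degree at most $N_0$, with coefficients in $\operatorname{dom}A$, such that
\begin{enumerate}
\item[(i)] $|v^0|_*\leq M$;
\item[(ii)] $\|\partial_t^\ell F(s,v^0(s))\|_I\leq M_\ell\delta$ for all $\ell\geq0$;
\item[(iii)] for all $s\in I$, the operator $\Pi_{N_0}(\cD+f'(v^0))$ on $\Pi_{N_0}X$ has an inverse of norm at most $M$.
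\end{enumerate}
Then for all $s$ in a subset of $I$ of measure at least $1/2$ there is $v\in X\cap C^\infty(\T;\operatorname{dom}A)$ with $F(s,v)=0$ and $\|v-v^0(s)\|_\infty\leq N_0^{301}\delta$.
\end{proposition}

It will be important that $N_*$ depends neither on $A$ nor on $\eta$.

\subsection*{The linearized operator}
Throughout this section $c=1/30$.

\begin{lemma}\label{linear}
Let $K\geq1$ and $N\geq N_0$, with $N_0$ large in terms of $K$ and $\ld$. Let $V(s)\in X$ be a $C^1$ family of polynomials of degree at most $N^{3/4}$, and let $L=\cD+V$. Assume that for all $s\in I$
\begin{align}
\|V_i\|_\infty+\|\partial_sV_i\|_\infty&\leq K(1+|i|)^{-4}\quad(i\in\mathbf Z),\label{decay}\\
\|h\|&\leq K\big(\|\Pi_{N_0}Lh\|+\|(1-\Pi_{N_0})h\|\big)\label{low}
\end{align}
for $h\in\Pi_NX$ in the domain of $L$. Then there is $S\subset I$ with $|I\setminus S|\leq CN^{-c}$ such that, for $s\in I$ within distance $N^{-9}$ of $S$, the operator $L_N=\Pi_NL$ on $\Pi_NX$ has an inverse $G$, and
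\begin{align}\label{green}
\|\partial_s^\nu G\|\leq N^{17},\qquad \|(1-\Pi_{N/2})\,\partial_s^\nu G\,\Pi_{N/4}\|\leq N^{17}e^{-N^c/8}\qquad(\nu=0,1).
\end{align}
Constants depend only on $K$ and $\ld$.
\end{lemma}

\begin{proof}
Let $Z=\{k:N/8<|k|\leq N\}$, and let $L_Z$ be the compression of $L$ to the functions in $X$ with frequencies in $Z$.

\emph{Step 1: unweighted bounds.} The operators $L_N$ and $L_Z$ are selfadjoint and semibounded, with compact resolvent. Their ordered eigenvalues $\mu(s)$ are Lipschitz. For almost every $s$ there is a corresponding unit eigenvector $\psi$ with
\[
\mu'(s)=-\|\partial_t\psi\|^2+\langle\partial_sV\psi,\psi\rangle.
\]
Both operators are within $CN^2$ of $\eta^{-1}(A+\ld\partial_t^2)$. So, by min-max and \eqref{basic}, at most $CN^3$ of these eigenvalues ever enter $[-1,1]$.

For $L_Z$ we have $\mu'\leq-N^2/100$. For $L_N$, if $|\mu|\leq1/(2K)$, then \eqref{low} gives $\|\partial_t\psi\|\geq N_0/(2K)$, and therefore $\mu'\leq-1$. Each eigenvalue thus crosses a neighbourhood of zero at most once, with at least these speeds. Outside a set of $s$ of measure $CN^{-c}$ we get
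\begin{align}\label{wegner}
\|L_N^{-1}\|\leq N^4,\qquad \|L_Z^{-1}\|\leq N^{1+c}.
\end{align}

\emph{Step 2: nearly resonant modes are seldom coupled.} Let $R=N^{1/7}$. Let $P=\bigoplus_kP_k(s)$ be the spectral projection of $\cD(s)$ on $[-R,R]$. We claim that for $0<|i|\leq N^{3/4}$
\begin{align}\label{HS}
\sum_{k:\ k,\,k+i\in Z}\int_I\|P_{k+i}V_iP_k\|^2\,ds\leq CR^2|i|^{-8}.
\end{align}
Put $w_{jj'}=\sup_s|\langle V_i(s)e_j,e_{j'}\rangle|^2$. The embedding $H^1(I)\subset L^\infty(I)$, Bessel's inequality and \eqref{decay} give $\sum_{j'}w_{jj'}\leq C|i|^{-8}$ for every $j$.

For $k\in Z$, the condition $P_k(s)e_j\neq0$ confines $s$ to an interval of length $2R/k^2$. It also implies $|\ld_j-\omega^2k^2|\leq R$, so by \eqref{basic} only $CN^2$ indices $j$ occur. If in addition $P_{k+i}(s)e_{j'}\neq0$, then
\[
\sqrt{\ld_{j'}/\ld_j}=1+i/k+O(R/N^2).
\]
The left side does not depend on $s$, and the numbers $i/k$, $k\in Z$, are $N^{-2}$-separated. Hence each pair $(j,j')$ occurs for at most $CR$ values of $k$. Bounding the operator norm by the Hilbert--Schmidt norm, we see that the left side of \eqref{HS} is at most $C\cdot N^2\cdot R\cdot RN^{-2}\cdot|i|^{-8}$, as claimed.

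For $k\in Z$ let $b_k=\sum_{i:\,k+i\in Z}|i|\,\|P_{k+i}V_iP_k\|$. Since $V$ is real, $b_{-k}=b_k$. By \eqref{HS} and Minkowski's inequality, $\int_I\sum_kb_k^2\leq CR^2$. Let $S$ be the set where \eqref{wegner} holds and $\sum_kb_k^2\leq R^3$. Then $|I\setminus S|\leq CN^{-c}$.

\emph{Step 3: a weight.} Fix $s\in S$ and call $k\in Z$ \emph{bad} if $b_k>1/R$. There are at most $R^5$ bad $k$. Let $\tau=N^{c-1}$, and define an even function $\Phi$ on $\mathbf Z$ by $\Phi(0)=0$ and, for $k\geq0$,
\[
\Phi(k+1)-\Phi(k)=\begin{cases}\tau&\text{if $k\geq N/4$ and $[k-R,k+R]$ contains no bad integer},\\0&\text{otherwise.}\end{cases}
\]
Then $\Phi=0$ for $|k|\leq N/4$. Since $R^6=o(N)$, we have $\Phi\geq N^c/8$ for $|k|\geq N/2$.

The operator $E=e^\Phi L_Ze^{-\Phi}-L_Z$ has blocks $(e^{\Phi(k+i)-\Phi(k)}-1)V_i$. The scalar factor is at most $2\tau|i|$ in absolute value, and it vanishes if $|i|\leq R$ and one of $k$, $k+i$ is bad. We apply Schur's test, using the bound on $b_k$ in the rows and columns that are not bad and \eqref{decay} in the bad ones. This gives
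\[
\|E\|\leq C\tau,\qquad \|PEP\|\leq C\tau/R.
\]
Let $H=L_Z^{-1}$. Since $\|\cD H\|\leq1+C\|H\|$, both $(1-P)H$ and its adjoint have norm at most $CN^{1+c}/R$. Therefore
\[
\|HEH\|\leq C\tau N^{2+2c}/R,\qquad \|(HE)^2\|\leq CN^{4c-1/7}\leq\tfrac12.
\]
It follows that $e^\Phi He^{-\Phi}=(1-(HE)^2)^{-1}(H-HEH)$ has norm at most $N^2$.

\emph{Step 4: conclusion.} Let $L_Nh=y$. The part of $h$ with frequencies in $Z$ is $H$ applied to the corresponding part of $y-V\Pi_{N/8}h$. The last term has degree at most $N/4$, so it is not affected by the weight. With \eqref{wegner} we obtain $\|e^\Phi L_N^{-1}e^{-\Phi}\|\leq CN^6$.

On all of $I$ we have $\|e^\Phi\partial_sL_Ne^{-\Phi}\|\leq CN^2$. By a Neumann series, $\|e^\Phi Ge^{-\Phi}\|\leq N^7$ within distance $N^{-9}$ of $s$, with the same $\Phi$. As $\partial_sG=-G(\partial_sL_N)G$, the second bound in \eqref{green} follows. The same argument with $\Phi=0$ gives the first.
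\end{proof}

\subsection*{The iteration}
\begin{proof}[Proof of Proposition \ref{newton}]
Put $\delta_1=N_0^{301}\delta\leq1$ and $N_{n+1}=N_n^{3/2}$. We construct $C^1$ families $v^n(s)\in\Pi_{N_n}X$, defined on all of $I$, and sets $I=S_0\supset S_1\supset\dots$ such that
\begin{align}\label{induct}
|v^n-v^{n-1}|_*\leq\delta_1/N_n\quad(n\geq1),\qquad \rho_n:=\|r^n\|_{J_n}\leq\delta_1N_n^{-300}.
\end{align}
Here $r^n=F(s,v^n)$ and $J_n=\{s\in I:\operatorname{dist}(s,S_n)\leq N_n^{-9}/2\}$. The case $n=0$ follows from (ii). Suppose that \eqref{induct} holds up to $n$, so that $|v^n-v^0|_*\leq\delta_1/N_0$. Write $N=N_{n+1}$. Constants below, including those in $O(N^{-\infty})$, depend only on $\ld$, $M$ and $(M_\ell)$.

Let $W=f'(v^n)$ and $V=\Pi_{N^{3/4}}W$. The degree of $v^n$ is at most $N^{2/3}$. By Bernstein's inequality, the $\ell$-th time derivatives of $W$ and of $\delta_1^{-1}(f(v^n)-f(v^0))$ are bounded by $C_\ell N^{2\ell/3}$, and so are their $s$-derivatives. Together with (ii) this gives
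\begin{align}\label{tails}
|W-V|_*=O(N^{-\infty}),\qquad \|(1-\Pi_{N/4})r^n\|_I=\delta_1O(N^{-\infty}).
\end{align}
The bound $|v^n|_*\leq M+1$ implies \eqref{decay}. Since $\|V-f'(v^0)\|_\infty\leq C/N_0$, hypothesis (iii) implies \eqref{low}. In both, $K$ is independent of $n$ and $N_0$. Take $S$ and $G$ from Lemma \ref{linear}, and let $S_{n+1}=S_n\cap S$.

Choose a smooth cutoff $\chi(s)$ equal to $1$ near $J_{n+1}$, supported within distance $N^{-9}$ of $S_{n+1}$, with $|\chi'|\leq CN^9$. Its support in $I$ lies in $J_n$. Define
\[
h=-\chi\,G\,\Pi_{N/4}r^n,\qquad v^{n+1}=v^n+h.
\]
Then $\|h\|_I\leq CN^{26}\rho_n$, and the equation for $h$ gives $\|Ah\|_I\leq CN^{28}\rho_n$. By \eqref{basic},
\[
|h|_*\leq N^{33}\rho_n\leq\delta_1N^{-167}.
\]
On $J_{n+1}$ we have
\[
r^{n+1}=(1-\Pi_{N/4})r^n+(W-V)h+(1-\Pi_N)V(1-\Pi_{N/2})h+\big[f(v^n+h)-f(v^n)-Wh\big].
\]
By \eqref{tails} and \eqref{green} it follows that
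\begin{align}\label{recur}
\rho_{n+1}\leq\delta_1O(N^{-\infty})+CN^{66}\rho_n^2\leq\delta_1N^{-300},
\end{align}
which closes the induction.

The complement of $\bigcap S_n$ has measure at most $C\sum N_n^{-c}\leq1/2$. If $\rho_n=O(N_n^{-a})$ with $a\geq300$, then \eqref{recur} improves this to $O(N_n^{-a-34})$. Hence $\rho_n=O(N_n^{-\infty})$, and $v^n$ converges in $C^\ell(\T;\operatorname{dom}A)$ for every $\ell$. For $s\in\bigcap S_n$ the limit is the required solution.
\end{proof}

\subsection*{Resonant waves}
Write $g(u)=\mu u+\alpha u^p+O(u^{p+2})$, with $p\geq3$ odd and $\alpha\neq0$. The function $u(t,x)=\ep v(\omega t/\rho,x/\rho)$ solves the equation in \eqref{wave} if and only if
\begin{align}\label{scaled}
\omega^2v_{tt}-\Delta v+mv+\eta f_\ep(v)=0,
\end{align}
where
\[
m=\rho^2\mu,\qquad \eta=\rho^2\alpha\ep^{p-1},\qquad f_\ep(v)=\frac{g(\ep v)-\mu\ep v}{\alpha\ep^p}.
\]
The function $f_\ep(v)$ is smooth in $(\ep,v)$, and $f_0(v)=v^p$. We shall fix $\rho$ and let $\ep\to0$.

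Fix an admissible $A$, a number $\ld$ and a space $X$. Let $B=A+\ld\partial_t^2$ in $X$, and let $Q$ be the orthogonal projection on $\ker B$. A \emph{resonant wave} is a polynomial $z\in\ker B$ with
\[
\partial_t^2z+Qz^p=0.
\]
We call it \emph{nondegenerate} if the compressions of $T=\partial_t^2+pQz^{p-1}$ to $\Pi_N\ker B$ have inverses bounded by a constant $M_T$ for all large $N$. Put
\begin{align}\label{first}
z^0=s^{1/(p-1)}z,\qquad y^0=-B^{-1}(1-Q)(z^0)^p.
\end{align}
Only finitely many harmonics are involved, so $y^0$ is a well-defined polynomial. With $f=f_\ep$ in \eqref{F}, we have $\|\partial_t^\ell F(s,z^0+\eta y^0)\|_I\leq C_\ell\ep$ for every $\ell$.

\begin{lemma}\label{galerkin}
Let $z$ be nondegenerate, let $f=f_\ep$, and suppose that $v^0\to z^0$ uniformly as $\ep\to0$. Then for each fixed large $N_0$, hypothesis \textup{(iii)} holds with the bound $2M_T$ when $\ep$ is small.
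\end{lemma}
\begin{proof}
Let $h\in\Pi_{N_0}X$ be a unit vector whose image has norm at most $1/(2M_T)$. Then $\|Bh\|=O(\eta)$. As $B$ has discrete spectrum on $\Pi_{N_0}X$, we get $\|h-Qh\|=O(\eta)$. Applying $Q$ to the image gives $s\|\Pi_{N_0}TQh\|\leq1/(2M_T)+o(1)$, which is impossible for small $\ep$. Since the operator is selfadjoint, this proves the lemma.
\end{proof}

Finally, a function in $X_{\rm rot}$ that is continuous near $x=0$ is independent of $t$ at $x=0$. So if $A>0$ and $z\in X_{\rm rot}$, then
\begin{align}\label{centre}
y^0(t,0)=-s^{p/(p-1)}\,(A^{-1}\overline{z^p})(0).
\end{align}

\section{Positive solutions in every dimension}
We first find a rotation invariant operator for which \eqref{centre} is not zero. We then replace its potential by small holes.

\subsection*{A model with two chambers}
Let $j_*=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$. The square roots of the first Dirichlet eigenvalues of $B_1$, one for each radial profile, are approximately $2.405$, $3.832$, $5.136$, $5.520$, $6.380$, $7.016$, $7.588$, $8.417$; see \cite[Chapter 9]{AS}. Thus $j_*^2$ has multiplicity two and $4j_*^2$ is not an eigenvalue.

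\begin{claim}\label{bessel}
For odd $p\geq3$ we have $\int_0^{j_*}J_1(x)^{p-1}J_2(2x)\,x\log(j_*/x)\,dx>0$.
\end{claim}
\begin{proof}
The integrand is nonnegative on $[0,2.5]$. By the tables in \cite{AS}, on $[1.2,2]$ we have $J_1(x)\geq0.498$ and $J_2(2x)\geq0.36$. On $[2.5,j_*]$ we have $0\leq J_1(x)\leq0.498$ and $J_2(2x)\geq-0.32$. The integral of $x\log(j_*/x)$ exceeds $1.1$ on the first interval and is less than $0.78$ on the second.
\end{proof}

We now fix $\rho$ so small that $m=\rho^2\mu$ has the following three properties. First, $|m|\leq1/2$. Second, $4j_*^2+3m$ is not a Dirichlet eigenvalue of $B_1$. Third, the solution of
\begin{align}\label{load}
(-\Delta+m)w=J_1(j_*r)^{p-1}J_2\big(\sqrt{4j_*^2+3m}\,r\big),\qquad w\in H^1_0(B_1),
\end{align}
has $w(0)>0$. For $m=0$ the third property is Claim \ref{bessel}, by Green's formula, and it persists for small $m$.

Fix $r_0>0$ so small that $B_{r_0}$ carries less than $1/8$ of the $L^2(B_1)$ mass of $J_1(j_*r)$. For $\beta,\sigma,\kappa\geq0$, let $A$ be the admissible operator on $B_2$ with boundary coefficient $\kappa$ and
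\[
q=m+\beta\mathbf 1_{\{r_0<r<1\}}+\sigma\mathbf 1_{\{1<r<2\}}.
\]
Since $\ld_1(B_2)>1$, we have $A\geq1/2$.

\begin{proposition}\label{model}
One can choose $\beta,\sigma,\kappa$ and $\ld\geq4$ so that the kernel of $B$ in $X_{\rm rev}$ is spanned by four functions
\[
\phi_1(r)\cos(\theta\pm t),\qquad \phi_2(r)\cos2(\theta\pm t),
\]
and so that there is a resonant wave $z\in X_{\rm rot}$, nondegenerate in $X_{\rm rev}$, with $(A^{-1}\overline{z^p})(0)\neq0$.
\end{proposition}

\begin{proof}
\emph{The spectrum.} As $\kappa\to\infty$, the operator $A$ converges in the norm resolvent sense to the direct sum of the Dirichlet operators on $B_1$ and on the annulus $\{1<r<2\}$. This follows from monotone convergence of forms and compactness, and it is locally uniform in $(\beta,\sigma)$.

Let $\nu_{l,i}$ be the $i$-th Dirichlet eigenvalue of $-\Delta$ in the annulus with angular number $l\geq0$. It is the $i$-th eigenvalue of $-\partial_r^2+(l^2-\frac14)r^{-2}$ on $(1,2)$. So it increases strictly with $l$, and
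\[
\nu_{l,i}\geq\pi^2i^2-\tfrac14,\qquad \nu_{2,1}\leq\pi^2+4.
\]
Put $\ld_\infty=j_*^2+m$ and $\sigma_\infty=4\ld_\infty-m-\nu_{2,1}>0$. At $(\beta,\sigma)=(0,\sigma_\infty)$ the limit operator has $\ld_\infty$ and $4\ld_\infty$ as eigenvalues of multiplicity exactly two. The first belongs to $B_1$, with $l=1$. The second belongs to the annulus, with $l=2$.

For $\kappa$ large and $(\beta,\sigma)$ near $(0,\sigma_\infty)$, let $\Lambda_1$, $\Lambda_2$ be the corresponding eigenvalues of $A$, and $\phi_1$, $\phi_2$ their normalized radial profiles. The derivatives of $\Lambda_l$ in $\beta$ and $\sigma$ are the masses of $\phi_l$ in the two rings. Hence
\[
\tfrac34\leq\partial_\beta\Lambda_1\leq1,\qquad \partial_\sigma\Lambda_2=1-o(1),\qquad \partial_\sigma\Lambda_1,\ \partial_\beta\Lambda_2=o(1),
\]
and all four are nonnegative. The equation $\Lambda_2=4\Lambda_1$ therefore defines a curve $\sigma(\beta)$, for small $\beta\geq0$, with $0\leq\sigma'\leq5$.

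Along this curve every eigenvalue $\ld_j$ is $5$-Lipschitz in $\beta$, whereas $k^2\Lambda_1$ grows at rate at least $27/4$ if $k\geq3$. So, outside a countable set of $\beta$, no $k^2\Lambda_1$ with $k\geq3$ is an eigenvalue. We choose such a $\beta=\beta(\kappa)$ tending to $0$ and put $\ld=\Lambda_1$. Then $\ker B$ is as stated.

\emph{The wave.} Resonant waves are the critical points on $\ker B$ of
\[
\int\Big(\frac{z^{p+1}}{p+1}-\frac{z_t^2}2\Big).
\]
As $\kappa\to\infty$, the $\phi_l$ converge, boundedly and in $L^2$, to functions supported in different chambers. So this polynomial in four variables converges to a sum of two polynomials in separate pairs of variables, each of the form
\[
c_1\big\langle(a\cos\xi+a'\cos\xi')^{p+1}\big\rangle-c_2(a^2+a'^2),\qquad c_1,c_2>0.
\]
The bracket is the mean over independent angles $\xi,\xi'$. Such a polynomial has a critical point $(a,0)$ with $a>0$. Using $\langle\cos^{p+1}\rangle=\frac p{p+1}\langle\cos^{p-1}\rangle$, one finds that the Hessian there is $(p-1)c_2\operatorname{diag}(2,1)$.

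The resonant equation preserves $X_{\rm rot}$. The implicit function theorem in that subspace gives, for large $\kappa$, a resonant wave
\[
z=a\phi_1\cos(\theta-t)+b\phi_2\cos2(\theta-t),
\]
where $a$ and $b$ have positive limits. It is nondegenerate in all four variables.

\emph{The load.} Expand $z^p$. The terms with an odd power of $\phi_1$ have mean zero, and so does the term without $\phi_1$. Hence $\overline{z^p}=O(\phi_1^2)$, and more precisely
\[
\overline{z^p}=p\langle\cos^{p-1}\xi\cos2\xi\rangle\,a^{p-1}b\,\phi_1^{p-1}\phi_2+O(\phi_1^2|\phi_2|^3),
\]
where the bracket is positive.

On each side of $r=1$ the $\phi_l$ solve ordinary differential equations with convergent coefficients. So they converge in $C^1$ up to $r=1$ from either side. They satisfy
\[
\phi_l'(1+)-\phi_l'(1-)=\kappa\phi_l(1).
\]
Thus $\kappa\phi_1(1)$ is bounded, and $\kappa\phi_2(1)$ tends to the derivative at $r=1$ of a Dirichlet profile of the annulus, which is not zero. As $\ld_\infty$ is not an eigenvalue of the outer chamber, $\phi_1=O(1/\kappa)$ there. As $4\ld_\infty$ is not an eigenvalue of the inner chamber, $\kappa\phi_2$ converges uniformly in $B_1$ to a nonzero multiple of $J_2(\sqrt{4j_*^2+3m}\,r)$.

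Consequently $\kappa\overline{z^p}$ converges in $L^2(B_2)$ to a nonzero multiple of the right side of \eqref{load}, extended by zero. By resolvent convergence and interior $H^2$ estimates, $\kappa(A^{-1}\overline{z^p})(0)$ tends to a nonzero multiple of $w(0)$. It remains to fix a large $\kappa$.
\end{proof}

\subsection*{Replacing the potential by holes}
From now on $A$, $\ld$ and $z$ are fixed. The next lemma is a variant of a theorem of Cioranescu and Murat \cite{CM}, and we follow their proof. Functions on subsets of $B_2$ are extended by zero.

\begin{lemma}\label{holes}
There are domains $\Omega_n$, invariant under $x\mapsto x^*$ and obtained from $B_2$ by removing finitely many disjoint closed discs contained in $\{r_0<r<2\}$, such that
\[
(-\Delta_{\Omega_n}+m+1)^{-1}\to(A+1)^{-1}
\]
in operator norm on $L^2(B_2)$.
\end{lemma}
\begin{proof}
The boundary term in $A$ can be approximated, in the norm resolvent sense, by the potentials $\kappa n\mathbf 1_{\{1<r<1+1/n\}}$. It therefore suffices to treat $-\Delta+m+\tilde q$, where $\tilde q\geq0$ vanishes in $B_{r_0}$ and is constant on each of finitely many open rings.

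Take a symmetric grid of closed squares of side $2h$. From each square contained in a ring where $\tilde q>0$, remove the concentric disc of radius $a_h=\exp(-\pi/(2\tilde qh^2))$. Let $w_h=0$ on the holes. On the rest of the disc inscribed in such a square, with centre $x_0$, let $w_h=\log(|x-x_0|/a_h)/\log(h/a_h)$. Elsewhere let $w_h=1$. Then $w_h\rightharpoonup1$ in $H^1(B_2)$. If $\psi_h\rightharpoonup\psi$ in $H^1_0(B_2)$ and $\psi_h$ vanishes on the holes, then
\[
\int\nabla w_h\cdot\nabla\psi_h=\sum_{x_0}\frac{2\pi}{\log(h/a_h)}\cdot\frac1{2\pi h}\int_{|x-x_0|=h}\psi_h\ \longrightarrow\ \int\tilde q\psi.
\]
Indeed, the first factor is $4h^2\tilde q(1+o(1))$, and the mean over the circle differs from the mean over the square by at most $C\|\nabla\psi_h\|_{L^2(\text{square})}$.

Now consider solutions in the perforated domains with right sides converging weakly in $L^2$, and test with $w_h\varphi$, $\varphi\in C_c^\infty(B_2)$. The formula above shows that they converge weakly in $H_0^1$, and so strongly in $L^2$, to the solution with potential $\tilde q$. This implies convergence in operator norm.
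\end{proof}

For $d=2$ let $\widetilde\Omega_n=\Omega_n$. For $d\geq3$ and $n$ large let
\[
\widetilde\Omega_n=\{(y,x_2)\in\R^{d-1}\times\R:(|y|-n,x_2)\in\Omega_n\}.
\]
This domain is bounded, smooth and connected. Put $x_1=|y|-n$ and $\gamma_n=(1+x_1/n)^{-(d-2)/2}$. In all dimensions, $\gamma_nv(t,x_1,x_2)$ solves \eqref{scaled} in $\widetilde\Omega_n$, with Dirichlet conditions, if $F_n(s,v)=0$. Here $F_n$ is \eqref{F} with the data
\[
A_n=-\Delta_{\Omega_n}+m+\frac{(d-2)(d-4)}{4(n+x_1)^2},\qquad f_{\ep,n}(x,v)=\gamma_n^{-1}f_\ep(\gamma_nv).
\]
For large $n$ the operator $A_n$ is admissible, and $(A_n+1)^{-1}\to(A+1)^{-1}$ in norm.

\subsection*{Proof of Theorem \ref{main}}
The deflection at the centre has size $|\eta|\asymp\ep^{p-1}$, and the holes destroy the rotation symmetry. We therefore need an approximate solution with error $o(\eta)$. For the model operator $A$, with $f=f_\ep$, we look for it in the form
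\[
v^0=\sum_{i=0}^{p-1}\ep^i(z^i+\eta y^i),\qquad z^i\in\ker B,\quad y^i\perp\ker B,
\]
where the superscripts are indices and $z^0$, $y^0$ are given by \eqref{first}. Then $F(s,v^0)$ is smooth in $\ep$ and vanishes at $\ep=0$. Its Taylor coefficient of order $i$ is
\[
By^i+s\partial_t^2z^i+p(z^0)^{p-1}z^i
\]
plus a polynomial determined by the earlier terms. We make it vanish by solving the $Q$-component for $z^i$, using nondegeneracy, and then the remaining component for $y^i$.

All the $z^i$ and $y^i$ are polynomials in $X_{\rm rot}$, smooth in $s$, with coefficients in $\operatorname{dom}A$. The $z^i$ vanish at $x=0$. By Taylor's formula, \eqref{centre} and Proposition \ref{model}, there is $c_0>0$ such that for small $\ep$
\begin{align}\label{approx}
\|\partial_t^\ell F(s,v^0)\|_I\leq C_\ell\ep^p\quad(\ell\geq0),\qquad |v^0(t,0)|\geq c_0\ep^{p-1}\quad(t\in\T,\ s\in I).
\end{align}

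We transplant $v^0$ to $\Omega_n$ by setting
\[
v^0_n=(A_n+1)^{-1}\big[((A+1)v^0)|_{\Omega_n}\big].
\]
These are polynomials of fixed degree in $X_{\rm rev}$. By \eqref{basic}, $|v_n^0|_*$ is bounded uniformly in $n$ and $\ep$. For fixed $\ep$ we have $\|v^0_n-v^0\|_I\to0$. Since $B_{r_0}$ contains no holes, interior estimates give $v^0_n\to v^0$ uniformly near $x=0$. Moreover $A_nv_n^0=Av^0+v^0-v_n^0$ in $\Omega_n$, and so
\begin{align}\label{resid}
\|\partial_t^\ell F_n(s,v_n^0)\|_I\leq C_\ell'\big(\ep^p+|\eta|^{-1}\|v^0_n-v^0\|_I+1/n\big),
\end{align}
with $C_\ell'$ independent of $\ep$ and $n$.

The parameters are now chosen in the following order. First fix $M\geq4M_T$ bounding $|v_n^0|_*$, and $M_\ell\geq3C_\ell'$ bounding the derivatives of all the $f_{\ep,n}$ on $[-M-1,M+1]$. Next fix a large $N_0\geq N_*$. Then fix $\ep$ so small that Lemma \ref{galerkin} and \eqref{approx} apply, $|\eta|\leq1$, and
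\[
N_0^{301}\ep^p\leq\min(1,c_0\ep^{p-1}/4).
\]
Finally let $n$ be large. By \eqref{resid}, hypotheses (i) and (ii) of Proposition \ref{newton} hold for $F_n$ and $v_n^0$, with $\delta=\ep^p$.

Suppose that (iii) failed for infinitely many $n$. Then there would be $s_n\to s$ and unit vectors $h_n\in\Pi_{N_0}X_{\rm rev}$ on $\Omega_n$ whose images have norm at most $1/M$. The sequence $(A_n+1)h_n$ is then bounded. By resolvent convergence, along a subsequence $h_n\to h$ in $L^2$ and $(A_n+1)h_n\rightharpoonup(A+1)h$. The potentials $f_{\ep,n}'(v_n^0)$ converge boundedly in measure to $f_\ep'(v^0)$. So $h$ is a unit vector whose image under the model operator has norm at most $1/M$. This contradicts Lemma \ref{galerkin}.

Proposition \ref{newton} now gives, for large $n$ and some $s$, a solution of $F_n(s,v)=0$ with
\[
|v(t,0)|\geq c_0\ep^{p-1}/2\qquad\text{for all }t.
\]
It belongs to $C^\infty(\T;H^2\cap H^1_0(\Omega_n))$, and it is smooth up to the boundary by elliptic regularity. By continuity and periodicity, $v$ has one sign and stays away from zero for all $t$ and all $x$ near $0$. Multiplying by $\gamma_n$ and undoing the scaling gives a periodic solution $u$ of \eqref{wave} in $\Omega=\rho\widetilde\Omega_n$. Since $g$ is odd, $-u$ is a solution as well. One of the two has the required property. \qed

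\section{Rotating waves in a disc}
We prove Theorem \ref{disc}. Here $p=3$, $\mu>0$, $X=X_{\rm rot}$, and $A=-\Delta+m$ on $B_1$. Let $\zeta$ be the $n$-th positive zero of $J_2$, with $n$ large, and put
\[
m=\frac{\zeta^2-4j_*^2}3,\qquad \ld=j_*^2+m,\qquad \rho=\sqrt{m/\mu}.
\]
Then $\zeta^2+m=4\ld$. With $\xi=\theta-t$, the kernel of $B$ contains $\phi_1\cos\xi$ and $\phi_2\cos2\xi$. Here $\phi_1$ and $\phi_2$ are the positive multiples of $J_1(j_*r)$ and $J_2(\zeta r)$ with $\int_0^1\phi_l^2r\,dr=1$. The rest of the kernel is spanned by one function $\phi_k\cos k\xi$, normalized in the same way, for each $k\geq3$ such that $\sqrt{k^2\ld-m}$ is a zero of $J_k$. We call such $k$ resonant.

\begin{claim}\label{few}
For fixed $k\geq3$, the set of $n$ for which $k$ is resonant has density zero.
\end{claim}
\begin{proof}
Let $\vartheta=\sqrt{(k^2-1)/3}$, so that $k^2\ld-m=\vartheta^2\zeta^2-(k^2-4)j_*^2/3$. By McMahon's expansion \cite[9.5.12]{AS}, the square of the $i$-th zero of $J_k$ is
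\[
\pi^2(i+\tfrac k2-\tfrac14)^2-k^2+\tfrac14+o(1)\qquad(i\to\infty).
\]
We apply this to $J_k$ and to $J_2$. A resonance gives an integer $i$ with
\[
\pi^2\Big[(i+\tfrac k2-\tfrac14)^2-\vartheta^2(n+\tfrac34)^2\Big]=-(k^2-4)\Big(\frac14+\frac{j_*^2}3\Big)+o(1).
\]
So $i+\frac k2-\frac14-\vartheta(n+\frac34)$ is nonzero and $O(1/n)$. For rational $\vartheta$ this is impossible when $n$ is large. For irrational $\vartheta$ it happens with density zero, by equidistribution of $\vartheta n$ modulo $1$.
\end{proof}

\subsection*{The resonant wave}
Let $\alpha_{kl}=\int_0^1\phi_k^2\phi_l^2r\,dr$. The asymptotic formula for $J_2$ at infinity gives $r\phi_2^2=2\cos^2(\zeta r-5\pi/4)+O(1/(\zeta r))$. Hence, as $n\to\infty$,
\[
\phi_2^2\leq C\min(\zeta,1/r),\qquad \alpha_{22}\asymp\log\zeta,\qquad \alpha_{12}\to\int_0^1\phi_1^2\,dr.
\]
We have $\int_0^1(\phi_1'^2+r^{-2}\phi_1^2)r\,dr=j_*^2$. So the Cauchy--Schwarz inequality gives $\int_0^1\phi_1^2\,dr\leq j_*<4$, and it also gives $\alpha_{11}\geq2$. Thus $\alpha_{12}<2\alpha_{11}$ for large $n$. The system
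\begin{align}\label{system}
\alpha_{11}a^2+2\alpha_{12}b^2=\tfrac43,\qquad 2\alpha_{12}a^2+\alpha_{22}b^2=\tfrac{16}3
\end{align}
then has positive determinant and a solution $a,b>0$, with $a\leq C$ and $b^2\leq C/\log\zeta$. Put
\[
z=a\phi_1\cos\xi+b\phi_2\cos2\xi.
\]

\begin{claim}\label{uniform}
For every resonant $k\geq3$ we have $\int_0^1(a^2\phi_1^2+b^2\phi_2^2)\phi_k^2\,r\,dr\leq C$, with $C$ independent of $k$ and $n$.
\end{claim}
\begin{proof}
Only the second term needs an argument. Let $\psi=\sqrt r\,\phi_k$, $W=(k^2-\frac14)r^{-2}$ and $E=k^2\ld-m\in[k^2\ld/2,k^2\ld]$, so that $-\psi''+W\psi=E\psi$. The function $\psi'^2+(E-W)\psi^2$ vanishes at $0$ and has derivative $-W'\psi^2\geq0$. Its value at $1$ is $2E$, because $\int_0^1J_k(\sqrt Er)^2r\,dr=\frac12J_k'(\sqrt E)^2$.

It follows that $\int_0^1r^{-3}\psi^2\,dr\leq2\ld$. It also follows that $\psi^2\leq4$ for $r\geq r_1=2/\sqrt\ld$, since $W\leq E/2$ there. As $\ld\asymp\zeta^2$,
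\[
\int_0^1\phi_2^2\psi^2\,dr\leq C\zeta r_1^3\ld+C\log(1/r_1)\leq C\log\zeta.\qedhere
\]
\end{proof}

Fix a large $K\geq6$. By Claim \ref{few} there are arbitrarily large $n$ for which no $k\in[3,K]$ is resonant, and we take such an $n$. Since $z^3$ has degree $6$, the equation $\partial_t^2z+Qz^3=0$ reduces to \eqref{system}. So $z$ is a resonant wave.

Since $z^2$ has degree $4$, the operator $T$ splits into a block for $k=1,2$ and a block for $k>K$. The first block is
\[
\frac32\begin{pmatrix}\alpha_{11}a^2&2\alpha_{12}ab\\2\alpha_{12}ab&\alpha_{22}b^2\end{pmatrix},
\]
which is invertible. In the second block only harmonics at distance at most $4$ interact. Claim \ref{uniform} and the Cauchy--Schwarz inequality therefore give
\[
\langle Th,h\rangle\leq(C-K^2)\|h\|^2\leq-\|h\|^2
\]
there, if $K$ was chosen large enough. Hence $z$ is nondegenerate.

\subsection*{The value at the centre}
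We have $\overline{z^3}=\frac34a^2b\,\phi_1^2\phi_2$. For radial $h$,
\[
(A^{-1}h)(0)=\int_0^1\Gamma h\,r\,dr,\qquad \Gamma(r)=K_0(\sqrt mr)-\frac{K_0(\sqrt m)}{I_0(\sqrt m)}I_0(\sqrt mr),
\]
where $I_0$ and $K_0$ are the modified Bessel functions, and $0\leq\Gamma\leq K_0(\sqrt mr)$. Substitute $x=\zeta r$, and note that $\sqrt m/\zeta\to1/\sqrt3$ and $|\phi_1(r)|\leq Cr$. Dominated convergence gives
\[
\zeta^4\int_0^1\Gamma\,\phi_1^2\,J_2(\zeta r)\,r\,dr\ \longrightarrow\ \phi_1'(0)^2\int_0^\infty K_0(x/\sqrt3)J_2(x)x^3\,dx=\frac{27}8\phi_1'(0)^2>0.
\]
We used the formula $\int_0^\infty K_0(\tau x)J_2(x)x^3\,dx=8(1+\tau^2)^{-3}$, see \cite[\S13.45]{W}. So $(A^{-1}\overline{z^3})(0)>0$ for large $n$. We fix such an $n$, and with it the disc $B_\rho$.

Apply Proposition \ref{newton} in $X_{\rm rot}$ to $v^0=z^0+\eta y^0$, with $\delta=\ep$. Hypothesis (iii) is supplied by Lemma \ref{galerkin}. For every small $\ep$ we get $s\in I$ and a smooth solution $v\in X_{\rm rot}$ of \eqref{scaled} with $\|v-z^0\|_\infty=O(\ep)$. The time average of the equation is $A\overline v=-\eta\overline{f_\ep(v)}$. As $v(t,0)$ does not depend on $t$, \eqref{basic} gives
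\[
v(t,0)=\overline v(0)=-\eta\Big(s^{3/2}(A^{-1}\overline{z^3})(0)+O(\ep)\Big)\neq0.
\]
One of the two functions $\pm\ep v(\omega t/\rho,x/\rho)$ is then a rotating solution of \eqref{wave} in $B_\rho$, of size $O(\ep)$, that is positive near the centre for all time. This proves Theorem \ref{disc}. \qed

\subsection*{Comments about other domains}
In both theorems the domain is tuned to a $1:2$ resonance and depends on $g$. We do not know whether the massless equation with $g(u)=u^3$ has such solutions in a convex domain. We also do not know whether there is any bounded domain of dimension $d\geq2$ in which all its nonzero solutions change sign on every open subset.

\end{document}
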